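\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\Sph{\widehat{\mathbb C}}
\newcommand\Om{\Omega}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\eps{\epsilon}
\newcommand\sub{\subseteq}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\osc{\operatorname{osc}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Sharp bounds for the uniformization of carpets]{Sharp dilatation bounds for the uniformization of Sierpi\'nski carpets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of disjoint Jordan regions in the Riemann sphere, any two of which can be made round by a $K$-quasiconformal map. We show that one $H$-quasiconformal map makes all of them round, where $H\le 1+C(K^4-1)$ and $C$ is an absolute constant. Examples of Sierpi\'nski carpets show that no bound smaller than $K^4$ is possible. This gives the optimal dependence on $K$, up to the constant, in the uniformization theorems of Bonk and Ntalampekos.
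\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Jordan region in the Riemann sphere $\Sph$ is a {\em $K$-quasidisk} if some $K$-quasiconformal homeomorphism of $\Sph$ takes it to a round disk. We study how much dilatation is needed to make many such regions round at the same time.

Let $\mathcal U=\{U_i:i\in I\}$ be a family of at least two pairwise disjoint open Jordan regions with distinct boundaries. We call $\mathcal U$ {\em $H$-circularizable} if there is an $H$-quasiconformal map $f\colon\Sph\to\Sph$ for which every $f(U_i)$ is a round disk. Following \cite{Nt1}, we call $\mathcal U$ {\em pairwise $K$-circularizable} if each subfamily with two members is $K$-circularizable. The family is {\em $s$-relatively separated} if, in the chordal metric,
$$\Delta(U_i,U_j):=\frac{\dist(U_i,U_j)}{\min\{\diam U_i,\diam U_j\}}\ge s\quad\text{for } i\ne j.$$

Bonk \cite[Thm.~1.1]{Bo} proved that a family of $s$-relatively separated $K$-quasidisks is $H$-circularizable with $H=H(K,s)$. This extended work of Herron and Koskela \cite{HK} on uniform domains and gave a uniformization of Sierpi\'nski carpets by round carpets. Ntalampekos \cite[Thm.~1.1]{Nt1} then removed the separation hypothesis: every pairwise $K$-circularizable family is $H$-circularizable with $H=H(K)$. His theorem contains Bonk's and allows the regions to touch. A geometric description of circularizable pairs is given in \cite{Nt2}.

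The hypothesis of Ntalampekos is necessary, so what remains is the size of $H$. Neither theorem specifies how $H$ grows with $K$, or whether $H\to1$ as $K\to1$. Our main result answers both questions.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $\mathcal U$ is pairwise $K$-circularizable, $K\ge1$, then there is an $H$-quasiconformal map $f\colon\Sph\to\Sph$ with
$$H\le 1+C(K^4-1)$$
that takes each $U_i$ to a round disk. Its Beltrami coefficient vanishes almost everywhere on $\Sph\setminus\bigcup_iU_i$.
\end{theorem}

In Bonk's setting the same bound holds in terms of the constants of the individual regions.

\begin{theorem}\label{thm:sep}
If $\mathcal U$ consists of $s$-relatively separated $K$-quasidisks, then the conclusion of Theorem~\ref{thm:main} holds with $C=C(s)$.
\end{theorem}

Up to the constant, these bounds are optimal for every $K$, even for carpets whose holes are very far apart. Let $\Phi(K)$ be the infimum of all $H$ such that every pairwise $K$-circularizable family is $H$-circularizable.

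\begin{theorem}\label{thm:sharp}
{\rm (i)} Let $1\le H<K^4$ and $s>0$. There is a Sierpi\'nski carpet of measure zero whose complementary components are $s$-relatively separated and pairwise $K$-circularizable, but not $H$-circularizable.

{\rm (ii)} We have $\Phi(K)>K^4$ for a dense set of $K\in(1,\infty)$.
\end{theorem}

Thus
$$K^4\le\Phi(K)\le1+C(K^4-1)\quad\text{for all } K\ge1,$$
and the natural guess $\Phi(K)=K^4$ is false. We do not determine the best value of $C$.

Here is an outline of the proof of Theorem~\ref{thm:main}. For a finite family we start from a map $f$ that is conformal outside the regions, the ``holes'', and has least possible dilatation $M$ on them. From earlier work we only need that $M<\infty$. Let $U_0$ be a hole where $M$ is attained. Reflection in $\partial U_0$ costs a factor $K^2$ and moves the problem to the exterior of $U_0$. There we use a length-area argument in which paths pay for the holes they cross. This is the idea behind Schramm's transboundary modulus \cite{Sch}, on which \cite{Bo} and \cite{Nt1} are based. We apply it to the quadratic differentials of Reich and Strebel \cite{RS}, which detect the extremal dilatation exactly. We obtain
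$$M\lesssim K^4+K^3\log^2(4KM),$$
and hence $M\lesssim K^4$. The delicate holes are those close to $U_0$, where we must avoid a logarithmic factor in the first term. For $K$ near $1$ we use a separate blow-up argument.

Section~\ref{s:not} fixes notation, and Section~\ref{s:ext} relates extremal dilatation to path families. The bound $M\lesssim K^4$ is proved in Sections~\ref{s:apriori} and~\ref{s:hole}. Small dilatations are treated in Section~\ref{s:small}. Theorems~\ref{thm:main} and~\ref{thm:sep} follow in Section~\ref{s:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{s:ex}.

\section{Notation and auxiliary facts}\label{s:not}

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\simeq B$ if also $B\lesssim A$. The unit disk is $\D$, and $m_2$ is Lebesgue measure. Quasiconformal maps preserve orientation; see \cite{Ah,LV} for their basic properties. The boundary of a $K$-quasidisk admits a $K^2$-quasiconformal reflection.

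A Jordan region $\Om$ carries its hyperbolic metric of curvature $-1$, with distance $\varrho$, length element $ds$, area element $dA$, and balls $B(z,r)$. The norm in $L^2(dA)$ is $\Vert\cdot\Vert$. Let $E\sub\Om$ be a continuum, and let $\Gamma_E$ be the family of paths joining $E$ to $\partial\Om$. The standard estimates for Gr\"otzsch rings and round annuli give
\begin{equation}\label{eq:gr}
\begin{aligned}
\operatorname{mod}\Gamma_E&\gtrsim\diam_\varrho E&&\text{if }\diam_\varrho E\ge1,\\
\operatorname{mod}\Gamma_E&\lesssim1/(1+k)&&\text{if }\diam_\varrho E\le6\cdot2^{-k},\ k\ge0.
\end{aligned}
\end{equation}

We call a positive function $a\in L^2(\Om,dA)$ {\em tame} if $\log a$ is $1$-Lipschitz with respect to $\varrho$. Then $a(z)^2\lesssim\int_{B(z,1)}a^2\,dA$, so $a$ tends to $0$ at $\partial\Om$.

\begin{lemma}\label{lem:kernel}
If $g\ge0$ and $0<\Vert g\Vert<\infty$, then $Pg(z)=\int e^{-\varrho(z,w)}g(w)\,dA(w)$ is tame and $\Vert Pg\Vert\lesssim\Vert g\Vert$.
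\end{lemma}

\begin{proof}
The Lipschitz condition follows from the triangle inequality. In the upper half-plane we have $e^{-\varrho(i,w)}\simeq\im w/|w+i|^2$. So for $h(w)=(\im w)^{1/2}$ the number $Ph(i)$ is finite, and $Ph=Ph(i)\,h$ by affine invariance. Schur's test gives the norm bound.
\end{proof}

Quasidisks are fat in the sense of \cite{Sch}. We need the dependence on $K$.

\begin{lemma}\label{lem:fat}
Let $U\sub\C$ be a bounded $K$-quasidisk and $z\in\overline U$. If $t>0$ is at most the Euclidean diameter of $U$, then
$m_2(\{w\in U:|w-z|<t\})\gtrsim t^2/K^2.$
\end{lemma}

\begin{proof}
After halving $t$ we may assume that $\overline U$ contains a path from $z$ to the circle $|w-z|=t$. Define $u(w)=\min\{|w-z|,t\}$ on $\overline U$, and extend $u$ to $\Sph$ by a $K^2$-quasiconformal reflection. Its Dirichlet integral is at most $1+K^2$ times the area in question. The disk $|w-z|\le t$ contains two continua of diameter at least $t/3$ on which $u\le t/3$ and $u\ge2t/3$, respectively. By the Loewner property of the plane \cite[Ch.~8]{He}, the Dirichlet integral is $\gtrsim t^2$.
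\end{proof}

\section{Extremal dilatation and path families}\label{s:ext}

Let $f\colon\Om\to\Om'$ be a quasiconformal map of a Jordan region onto a round disk. Denote by $K^*(f)$ the least dilatation of a quasiconformal map with the same boundary values. In this section we assume $K^*(f)>1$ and identify both regions conformally with $\D$.

We recall the polygon construction from \cite{RS}; see also \cite{St1,St2}. Choose finitely many vertices on $\partial\Om$. Let $F\colon\Om\to\Om'$ have the least dilatation $\Lambda$ among all maps that agree with $f$ at these vertices. By compactness, $\Lambda\to K^*(f)$ as the vertices become dense. If $\Lambda>1$, Teichm\"uller's theorem provides holomorphic quadratic differentials $\varphi$ on $\Om$ and $\psi$ on $\Om'$ in whose natural coordinates $F$ is given by $\xi+i\eta\mapsto\xi/\Lambda+i\eta$. They are real on the sides of the polygons and have at most simple poles at the vertices. Their $L^1$-norms satisfy
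\begin{equation}\label{eq:norms}
\Vert\varphi\Vert_1=\Lambda\Vert\psi\Vert_1.
\end{equation}

All but finitely many horizontal trajectories are crosscuts that join two open sides, and different ones have different endpoints. Each has least length among all paths joining the same two sides, since it doubles to a closed trajectory on the punctured sphere.

Let $\la_0$ be the transverse measure $|d\eta|$ on the horizontal trajectories $\theta$ of $\psi$. Let $\ell_\varphi(\theta)$ be the infimum of the $\varphi$-lengths of paths in $\Om$ that join the $f$-preimages of the endpoints of $\theta$. These preimages lie on the same sides as the endpoints of $F^{-1}(\theta)$. Hence
\begin{equation}\label{eq:length}
\int\ell_\varphi(\theta)\,d\la_0(\theta)\ge\Vert\varphi\Vert_1.
\end{equation}
Suppose $G\colon\Om'\to\Om$ is quasiconformal with Beltrami coefficient $\mu$ and has the boundary values of $f^{-1}$. Applying \eqref{eq:length} to the paths $G(\theta)$ and using the Cauchy--Schwarz inequality gives the Reich--Strebel inequality
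\begin{equation}\label{eq:RS}
\Lambda\le\frac1{\Vert\psi\Vert_1}\int_{\Om'}\frac{\bigl|1+\mu\psi/|\psi|\bigr|^2}{1-|\mu|^2}\,|\psi|\,dm_2 .
\end{equation}

We now replace the trajectories by circular arcs, which meet round disks in connected sets. An {\em admissible arc} in $\Om'$ is an equidistant curve at signed hyperbolic distance $t\in[-1,1]$ from a complete geodesic.

\begin{lemma}\label{lem:arcs}
There are tame functions $a$ on $\Om$ and $b$ on $\Om'$, and a measure $\la$ on admissible arcs, such that
\begin{equation}\label{eq:dens}
\int\!\!\int_\ga g\,ds\,d\la(\ga)\lesssim\int_{\Om'}gb\,dA
\end{equation}
for all Borel functions $g\ge0$, and
\begin{equation}\label{eq:dual}
\Lambda^{1/2}\Vert a\Vert\,\Vert b\Vert\lesssim\int\ell_a(\ga)\,d\la(\ga).
\end{equation}
Here $\ell_a(\ga)$ is the infimum of $\int a\,ds$ over paths in $\Om$ that join the $f$-preimages of the endpoints of $\ga$. The arcs with a given endpoint have $\la$-measure zero.
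\end{lemma}

\begin{proof}
Write $|\varphi|^{1/2}|dz|=p\,ds$ and $|\psi|^{1/2}|dz|=q\,ds$, and put $a=Pp$, $b=Pq$. Then $\Vert a\Vert^2\lesssim\Vert\varphi\Vert_1$ and $\Vert b\Vert^2\lesssim\Vert\psi\Vert_1$. Since $|\varphi|^{1/2}$ is subharmonic, $p\lesssim a$.

To a trajectory $\theta$ and $t\in[-1,1]$ we assign the arc at signed distance $t$ from the geodesic with the same endpoints as $\theta$. Let $\la$ be the image of $d\la_0\,dt$. Then \eqref{eq:dual} follows from \eqref{eq:norms} and \eqref{eq:length}, and the last assertion is clear.

Let $N_\theta$ be the $1$-neighborhood of this geodesic. In Fermi coordinates one sees that the left side of \eqref{eq:dens} equals $\int\int_{N_\theta}g\,dA\,d\la_0$. If $z\in N_\theta$, move $z$ to $0\in\D$. The endpoints of $\theta$ then have Euclidean distance $\gtrsim1$, and so $\int_\theta e^{-\varrho(z,\cdot)}\,ds\gtrsim1$. Therefore
$$\la_0\{\theta:z\in N_\theta\}\lesssim\int\!\!\int_\theta e^{-\varrho(z,\cdot)}\,ds\,d\la_0=Pq(z)=b(z),$$
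which proves \eqref{eq:dens}.
\end{proof}

Taking for $g$ the characteristic function of $B(z,2t)$, we obtain
\begin{equation}\label{eq:ball}
\la\{\ga:\ga\cap B(z,t)\ne\emptyset\}\lesssim t\,b(z)\quad\text{for }0<t\le1.
\end{equation}

\section{An a priori bound for finite families}\label{s:apriori}

In this section and the next two, $U_0,\dots,U_n$ is a finite family that satisfies one of the following hypotheses:
\begin{itemize}
\item[(A)] it is pairwise $K$-circularizable;
\item[(B)] it consists of $s$-relatively separated $K$-quasidisks.
\end{itemize}
Under (B) we allow implicit constants to depend on $s$.

There is a quasiconformal map $f\colon\Sph\to\Sph$ that takes each $U_j$ to a round disk $D_j$ and is conformal almost everywhere outside the holes $U_j$. If the closures of the holes are disjoint, this follows from Koebe's circle domain theorem and quasiconformal extension across quasicircles \cite[Ch.~II, \S8]{LV}. Under (A) in general it is part of \cite[Thm.~1.1]{Nt1}.

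On each $U_j$ we replace $f$ by an extremal map with the same boundary values. Quasicircles are removable, so $f$ is now $M$-quasiconformal with $M=\max_jK^*(f|U_j)$. We label the holes so that the maximum is attained for $j=0$, and set
$$\Om=\Sph\setminus\overline U_0,\qquad\Om'=\Sph\setminus\overline D_0,\qquad S'=\Om'\setminus(D_1\cup\dots\cup D_n).$$
Composing with reflections in $\partial U_0$ and $\partial D_0$ shows that
\begin{equation}\label{eq:refl}
M\le K^2K^*(f|\Om).
\end{equation}

\begin{proposition}\label{prop:large}
We have $M\lesssim K^4$.
\end{proposition}

For the proof we may assume $K^*(f|\Om)>1$. Fix $\Lambda,a,b,\la$ as in Section~\ref{s:ext} for the map $f|\Om$. Let $d$ be the path metric on $\Om$ with length element $a\,ds$. For $j\ge1$ put
$$E_j=\int_{U_j}a^2\,dA,\qquad E'_j=\int_{D_j}b^2\,dA,$$
and let
$$\alpha=a\circ f^{-1},\qquad L=4KM,\qquad\Theta=K^2+K\log^2L.$$
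Each $D_j$, $j\ge 1$, is a hyperbolic ball or a horoball in $\Om'$. We call it {\em large} if it is a horoball or has radius at least $1$. In the case of a horoball, we omit the point of tangency from $\partial D_j$ and $\partial U_j$. Under (A) we call $U_j$ {\em small} if $\diam_\varrho U_j\le1$. Under (B) we call every $U_j$ small.

\begin{lemma}\label{lem:osc}
If $U_j$ is small, then $(\diam_dU_j)^2\lesssim K^2E_j$ and $\diam_dU_j\lesssim\inf_{U_j}a$. Otherwise $\sup_{U_j}a^2\lesssim K^2E_j$. In both cases $(\osc_{U_j}a)^2\lesssim K^2E_j$.
\end{lemma}

\begin{proof}
Let $t=\min\{1,\diam_\varrho U_j\}$. We claim that for $z\in U_j$ the set $U_j\cap B(z,t)$ has hyperbolic area $\gtrsim t^2/K^2$.

Under (A), identify $\Om$ with $\D$ so that $z=0$. The map that circularizes $U_0$ and $U_j$ gives a $K$-quasiconformal self-map of $\D$ that makes $U_j$ round. By reflection, $U_j$ is a $K$-quasidisk in this model, and Lemma~\ref{lem:fat} applies.

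Under (B), let $r$ be the smaller of the chordal diameters of $U_0$ and $U_j$. The density $1/(sr)$ on the $sr$-neighborhood of the smaller hole shows that the paths joining the two holes have modulus $\lesssim1$. So $\diam_\varrho U_j\lesssim1$ by \eqref{eq:gr}. Place $\infty$ in $U_0$. By Koebe's distortion theorem, $\varrho$ is comparable on $U_j$ to a constant multiple of the Euclidean metric, and Lemma~\ref{lem:fat} applies again.

If $U_j$ is small, tameness gives $a\simeq a(z)$ on $U_j$ and $\diam_dU_j+\osc_{U_j}a\lesssim t\,a(z)$. In every case the claim gives $t^2a(z)^2\lesssim K^2E_j$. The lemma follows.
\end{proof}

A large disk can have a very long boundary. The next lemma controls all these boundaries together.

\begin{lemma}\label{lem:hardy}
We have $\displaystyle\sum_{D_j\ \mathrm{large}}\int_{\partial D_j}\alpha^2\,ds\lesssim K^2\Vert a\Vert^2$.
\end{lemma}

\begin{proof}
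Take for $\Om'$ the upper half-plane, in such a way that each $D_j$ is a Euclidean disk, with center $c_j$ and radius $r_j\le\im c_j$. Let $o_j=\osc_{U_j}a$, so that $\sum o_j^2\lesssim K^2\Vert a\Vert^2$. Using the Euclidean gradient, define
$$\tau=|\nabla\alpha|\chi_{S'}+\sum_{j\ge1}\frac{o_j}{r_j}\chi_{2D_j}.$$
As in \cite{Bo}, we use Bojarski's lemma \cite[Lem.~4.2]{Boj}: doubling the disks in a non-negative linear combination of their characteristic functions increases its $L^2$-norm by at most an absolute factor. Since $f^{-1}$ is conformal on $S'$, we get $\int\tau^2\,dm_2\lesssim K^2\Vert a\Vert^2$.

The function $\alpha$ tends to $0$ at the real axis and is locally absolutely continuous on almost every vertical line. Let $x+iy\in S'$ lie on such a line. If $D_j$ meets the segment $[x,x+iy]$, then its whole vertical chord over $x$ lies in this segment. Hence $r_j\le\im c_j\le y$, and $2D_j$ contains a piece of $[x,x+2iy]$ of length $r_j$. It follows that
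$$\alpha(x+iy)\le yN(x+iy),\quad\text{where }N(x+iy)=\frac1y\int_0^{2y}\tau(x+it)\,dt.$$
Hardy's inequality on vertical lines gives $\int_{\Om'}N^2\,dm_2\lesssim\int\tau^2\,dm_2$.

Now let $D_j$ be large, so that $r_j\ge\frac34\im c_j$. Let $\Gamma_j$ be the part of its lower semicircle where $|x-\re c_j|\le r_j/2$. If $x+iy\in\Gamma_j$ and $y<t<2y$, then $x+it\in D_j$ and $N(x+iy)\le2N(x+it)$. Since $ds\simeq dx/y$ on $\Gamma_j$, we obtain
$$\int_{\Gamma_j}\alpha^2\,ds\lesssim\int_{D_j}N^2\,dm_2.$$
The hyperbolic length of $\Gamma_j$ is $\gtrsim1$, and that of $\partial D_j\setminus\Gamma_j$ is $\lesssim1$. So $\int_{\partial D_j}\alpha^2\,ds\lesssim o_j^2+\int_{\Gamma_j}\alpha^2\,ds$. Summation over $j$ completes the proof.
\end{proof}

For $\la$-almost every $\ga$, the set $\ga\cap D_j$ is empty or is one arc with endpoints $x,y\in\partial D_j$. Define the {\em cost} $\kappa_j(\ga)$ to be $0$ in the first case and $d(f^{-1}(x),f^{-1}(y))$ in the second. Let $F_j=\int_{\partial D_j}\alpha^2\,ds$ if $D_j$ is large, and $F_j=0$ otherwise. The following estimate is proved in Section~\ref{s:hole}.

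\begin{proposition}\label{prop:hole}
For each $j\ge1$ we have $\bigl(\int\kappa_j\,d\la\bigr)^2\lesssim(\Theta E_j+F_j)E'_j$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
By \eqref{eq:dens}, path families of modulus zero have $\la$-measure zero. So $f^{-1}$ is locally absolutely continuous on almost every $\ga$. Replacing the pieces of $f^{-1}(\ga)$ in the holes by nearly shortest paths gives
$$\ell_a(\ga)\le\int_{\ga\cap S'}\alpha\,|Df^{-1}|\,ds+\sum_j\kappa_j(\ga),$$
where the derivative is measured in the hyperbolic metrics. By \eqref{eq:dens} and conformality on $S'$, the $\la$-integral of the first term is $\lesssim\Vert a\Vert\Vert b\Vert$. By Proposition~\ref{prop:hole}, Lemma~\ref{lem:hardy}, and the Cauchy--Schwarz inequality, that of the second is $\lesssim\Theta^{1/2}\Vert a\Vert\Vert b\Vert$. So \eqref{eq:dual} gives $\Lambda\lesssim\Theta$.

Letting $\Lambda\to K^*(f|\Om)$ and using \eqref{eq:refl}, we find
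$$M\lesssim K^4+K^3\log^2(4KM)\lesssim K^4+K^{16/5}M^{1/5}.$$
Since $M$ is finite, this implies $M\lesssim K^4$.
\end{proof}

\section{Bounds for a single hole}\label{s:hole}

This section contains the proof of Proposition~\ref{prop:hole}. We drop the index $j$.

\subsection*{Small holes}
If $D$ is not large, then \eqref{eq:ball} shows that
\begin{equation}\label{eq:smallD}
\int\kappa\,d\la\lesssim\diam_d(\partial U)\,(E')^{1/2}.
\end{equation}
If $D$ is large, then \eqref{eq:ball} shows that the distribution of the endpoints $x,y$ of $\ga\cap D$ has density $\lesssim b$ with respect to $ds$ on $\partial D$. Also $\int_{\partial D}b^2\,ds\lesssim E'$ by tameness. So for Borel functions $h\ge0$ on $\partial D$,
\begin{equation}\label{eq:marg}
\int_{\{\ga\cap D\ne\emptyset\}}(h(x)+h(y))\,d\la\lesssim\Bigl(E'\int_{\partial D}h^2\,ds\Bigr)^{1/2}.
\end{equation}
If $U$ is small, the proposition follows from Lemma~\ref{lem:osc} together with \eqref{eq:smallD}, or with \eqref{eq:marg} for $h=\alpha$. From now on $U$ is not small, and so (A) holds.

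\subsection*{Two parametrizations of the boundary}
Let $\phi$ be a $K$-quasiconformal map that circularizes $U_0$ and $U$, and let $B=\phi(U)$. By a M\"obius transformation we arrange that $D$ and $\Om'$ are concentric Euclidean disks whose radii differ by $1$, or half-planes whose boundaries have distance $1$. We do the same for $B$ and $\phi(\Om)$.

Write $T'=\partial D$ and $T=\partial B$. On these circles or lines we measure distances, and lengths $|\cdot|$, by Euclidean arclength. It agrees with hyperbolic arclength up to a factor between $1$ and $2$. We transfer $d$ and $a$ to $T$ by $\phi$, and put $\beta=\phi\circ f^{-1}\colon T'\to T$. Then $a\circ\beta=\alpha$.

For an arc $I\sub T'$, the paths in $\Om'\setminus\overline D$ from $I$ to $\partial\Om'$ have modulus at least $|I|$, as the normal segments show. Their modulus is $\lesssim1+|I|$, as the characteristic function of the $1$-neighborhood of $I$ shows. The same holds for arcs of $T$. Since $\phi\circ f^{-1}$ is $KM$-quasiconformal,
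\begin{equation}\label{eq:coarse}
|\beta(I)|\lesssim L(1+|I|),\qquad|I|\lesssim L(1+|\beta(I)|).
\end{equation}

For an integer $m\ge1$ let $\tau_m=2^{-\lfloor C_1K/m\rfloor}$. By \eqref{eq:gr}, we can choose the absolute constant $C_1$ so that $\phi^{-1}$ takes each arc in $T$ of length at most $3\tau_m$ to a set of hyperbolic diameter at most $1+m/8$. Integrating the tame function $a$ along a geodesic gives
\begin{equation}\label{eq:free}
d(p,q)\lesssim2^{m/4}a(p)\quad\text{if $p,q\in T$ have distance at most }3\tau_m.
\end{equation}
The dependence of the threshold $\tau_m$ on $m$ is what will prevent a logarithmic loss.

\subsection*{Dyadic arcs in $T$}
The {\em dyadic arcs} of a circle are the half-open arcs obtained by repeated bisection, including the circle itself. On a line we use the usual dyadic intervals. For arcs or points $J_1,J_2\sub T$, let $\bar d(J_1,J_2)$ be the mean of $d$ over $J_1\times J_2$. This quantity satisfies the triangle inequality.

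For a dyadic arc $J\sub T$, let $\widehat J$ be the concentric arc of length $\min\{11|J|,|T|\}$, and put $\omega(J)=\bar d(\widehat J,\widehat J)$. We claim that
\begin{equation}\label{eq:trace}
\sum_J\omega(J)^2\lesssim KE.
\end{equation}
Let $w=(a\circ\phi^{-1})|D\phi^{-1}|$ on $B$ and $w=0$ elsewhere, with the derivative measured from the Euclidean to the hyperbolic metric. Then $\int w^2\,dm_2\le KE$. Join two points of $\widehat J$ by following inner normals to depth $t\in(|J|/40,|J|/20)$ and the parallel curve between them. Averaging over the two points and $t$ gives
$$\omega(J)\lesssim\frac1{|J|}\int_{Q_J}w\,dm_2,$$
where $Q_J$ is the part of $B$ over $\widehat J$ up to depth $|J|/20$. Let $W_J$ be the part over $J$ between the depths $|J|/40$ and $|J|/20$. The sets $W_J$ are disjoint and have area $\simeq|J|^2$. On $W_J$ the Hardy--Littlewood maximal function of $w$ is $\gtrsim\omega(J)/|J|$. So \eqref{eq:trace} follows from the maximal theorem.

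For $p\in T$ and $t>0$, let $J(p,t)$ be the longest dyadic arc of length at most $t$ that contains $p$. If $t'\le t$ and $p,p'$ have distance at most $2t$, then $J(p,t)\sub\widehat{J(p',t)}$. Hence
\begin{equation}\label{eq:chain}
\bar d(J(p',t'),J(p,t))\lesssim\sum_{J(p',t')\sub J\sub J(p',t)}\omega(J).
\end{equation}
We refer to the arcs in this sum as a {\em chain}.

If $D$ is not large, then $|T'|\lesssim1$, and so $|T|\lesssim L$. For $p\in T$, the chain from $J(p,\tau_1)$ to $T$ has $\lesssim K+\log L$ members. By \eqref{eq:free}, \eqref{eq:trace}, \eqref{eq:chain}, and Lemma~\ref{lem:osc},
$$\bar d(p,T)^2\lesssim a(p)^2+(K+\log L)KE\lesssim\Theta E.$$
With \eqref{eq:smallD} this proves the proposition in this case. From now on $D$ is large, and so $|T'|\ge1$.

\subsection*{Comparison of the dyadic structures}
Let $\mathcal I$ be the set of dyadic arcs $I\sub T'$ with $|I|\ge1$. Such an arc has {\em level} $m$ if $2^{m-1}\le|I|<2^m$. Two arcs are {\em adjacent} if their closures meet and their levels differ by at most $1$. For $I$ of level $m$, choose $x_I\in\overline I$ where $\alpha$ is minimal, and set
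$$t_I=\max\{|\beta(I)|,\tau_m\},\qquad J_I=J(\beta(x_I),t_I).$$
Define $e(I)=\sum\bar d(J_I,J_{I'})$, where the sum is over the boundedly many $I'$ adjacent to $I$. For $x\in T'$ let $I_m(x)$ be the arc of level $m$ containing $x$, and define $h(x)=\bar d(\beta(x),J_{I_1(x)})$.

\begin{lemma}\label{lem:dyadic}
We have $\sum_{I\in\mathcal I}e(I)^2+\int_{T'}h^2\,ds\lesssim F+\Theta E$.
\end{lemma}

\begin{proof}
Consider adjacent arcs $I,I'$, named so that $t_{I'}\le t_I$. Let $m$ and $m'$ be their levels. The points $\beta(x_I)$ and $\beta(x_{I'})$ have distance at most $2t_I$.

If $t_I=\tau_m$, then \eqref{eq:free} gives
$$\bar d(J_I,J_{I'})^2\lesssim2^{m/2}\alpha(x_I)^2\lesssim2^{-m/2}\int_I\alpha^2\,ds.$$
These pairs contribute $\lesssim F$ in total.

For the other pairs we have $t_I=|\beta(I)|$, and we use \eqref{eq:chain}. Every arc $J$ in the chain satisfies
\begin{equation}\label{eq:J}
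t_{I'}/2<|J|\le|\beta(I)|,\qquad\dist(J,\beta(I))\le|\beta(I')|<2|J|.
\end{equation}
For a fixed level the arcs $\beta(I)$ are disjoint. So \eqref{eq:J} shows that, {\em for given $J$ and $m$, only a bounded number of chains contain $J$.} We split each chain into its long arcs, for which $|J|>1/2$, and its short arcs.

For a long arc, \eqref{eq:coarse} and \eqref{eq:J} give $2^m/L\lesssim|J|\lesssim L2^m$. So each chain has $\lesssim\log L$ long arcs, and each long arc lies in $\lesssim\log L$ chains. By the Cauchy--Schwarz inequality,
$$\sum_{\text{chains}}\Bigl(\sum_{J\text{ long}}\omega(J)\Bigr)^2\lesssim\log^2L\sum_J\omega(J)^2.$$

For a short arc define $k(J)\ge1$ by $2^{-k(J)-1}<|J|\le2^{-k(J)}$. Since $|J|>\tau_{m'}/2$, we have $k(J)\le C_1K/m'\le2C_1K/m$. Each value of $k(J)$ occurs at most once in a chain. Therefore
$$\Bigl(\sum_{J\text{ short}}\omega(J)\Bigr)^2\lesssim(K/m)^{1/2}\sum_{J\text{ short}}k(J)^{1/2}\omega(J)^2$$
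for each chain. The sum of the right side over all chains is
$$\lesssim\sum_{|J|\le1/2}k(J)^{1/2}\omega(J)^2\sum_{m\le2C_1K/k(J)}(K/m)^{1/2}\lesssim K\sum_J\omega(J)^2.$$
Together with \eqref{eq:trace}, this bounds $\sum e(I)^2$ as claimed.

Finally, let $I$ have level $1$ and let $x\in I$. If $t_I=\tau_1$, then $h(x)\lesssim\alpha(x)$ by \eqref{eq:free}. Otherwise $t_I=|\beta(I)|\lesssim L$. We then pass from $\beta(x)$ to $J(\beta(x),\tau_1)$ by \eqref{eq:free}, and from there to $J_I$ by a chain with $\lesssim K+\log L$ members. In both cases
$$h(x)^2\lesssim\alpha(x)^2+(K+\log L)\sum\omega(J)^2,$$
where the sum is over all dyadic $J$ that meet $\beta(I)$ and satisfy $|J|\le|\beta(I)|$. Each $J$ occurs for boundedly many $I$ of level $1$. Integration over $x$ and \eqref{eq:trace} finish the proof.
\end{proof}

\subsection*{Conclusion of the proof}
Let $x,y$ be the endpoints of $\ga\cap D$. Let $m^*$ be the first level at which $I_m(x)$ and $I_m(y)$ are equal or adjacent. By the triangle inequality,
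\begin{equation}\label{eq:cost}
\kappa(\ga)\le h(x)+h(y)+\sum_{m\le m^*}\bigl(e(I_m(x))+e(I_m(y))\bigr).
\end{equation}
If $I$ occurs in this sum, then $\ga$ meets $I$ and has Euclidean diameter $\gtrsim|I|$. For $m=1$ this holds because $\ga$ reaches $\partial\Om'$, and for $m>1$ because $x$ and $y$ have distance at least $|I|/2$.

Let $z_I\in D$ be the point at depth $|I|/20$ over the midpoint of $I$. Follow $\ga$ from $I$ toward its Euclidean midpoint, or away from $\partial\Om'$ if $\ga$ is a ray. Since $\ga$ meets $\partial\Om'$ at angles bounded away from $0$ and $\pi$, we reach a point whose Euclidean distance to $I$ is $\lesssim|I|$ and whose distance to $\partial\Om'$ is $\gtrsim|I|$. This point has bounded hyperbolic distance to $z_I$. By \eqref{eq:ball}, the arcs $\ga$ for which $I$ occurs in \eqref{eq:cost} thus have measure $\lesssim b(z_I)$.

The parts of $D$ over the arcs $I\in\mathcal I$ between the depths $|I|/40$ and $|I|/20$ are disjoint, and have hyperbolic area and diameter $\simeq1$. Hence $\sum_Ib(z_I)^2\lesssim E'$. Integrating \eqref{eq:cost} and using \eqref{eq:marg}, we obtain
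$$\Bigl(\int\kappa\,d\la\Bigr)^2\lesssim\Bigl(\int_{T'}h^2\,ds+\sum_Ie(I)^2\Bigr)E'.$$
Lemma~\ref{lem:dyadic} now gives Proposition~\ref{prop:hole}. \qed

\section{Maps with small dilatation}\label{s:small}

We keep the map $f$ and the number $M$ from Section~\ref{s:apriori}.

\begin{proposition}\label{prop:small}
We have $M-1\lesssim K^4-1$.
\end{proposition}

The idea is that if $M-1$ is much larger than $K-1$, then $f$ is almost extremal in $\Om$. It is then almost affine near some tiny hole, which makes that hole too eccentric. This use of near-equality resembles McMullen's contraction argument for skinning maps \cite{McM}. The reflection in a pair of holes in Step~1 is taken from \cite{Nt1}; we apply it to all pairs $U_0,U_j$ at once.

\begin{proof}
If the statement fails, then by Proposition~\ref{prop:large} there is a sequence of families along which $K\to1$, $M>1$ is bounded, and $K-1=o(M-1)$. Under (B) the number $s$ is fixed. We suppress the index of the sequence and pass to subsequences freely. Define $k$ by $(1+k)/(1-k)=K^2M$. Then $k$ stays away from $1$, and $K-1=o(k)$.

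\smallskip
{\em Step 1: removing the large disks.} We construct a quasiconformal map $G\colon\Sph\to\Sph$ with $G=f^{-1}$ on $\overline D_0$, and a family $\mathcal E$ of disjoint round disks in $\Om'$, such that:
\begin{itemize}
\item[(a)] the Beltrami coefficient $\mu$ of $G$ satisfies $|\mu|\le k$, and $|\mu|\le K^2-1$ on $\Om'\setminus\bigcup\mathcal E$;
\item[(b)] the disks in $\mathcal E$ have hyperbolic diameter at most a fixed number $\delta$;
\item[(c)] their images under $G$ are $K^3$-quasidisks.
\end{itemize}
Under (B) take $G=f^{-1}$ and $\mathcal E=\{D_1,\dots,D_n\}$. Then (b) follows from \eqref{eq:gr}, since the paths joining $D_j$ to $D_0$ have modulus $\lesssim M$.

Under (A), let $\phi_j$ circularize $U_0$ and $U_j$. The map $\phi_j\circ f^{-1}$ takes the complement of $D_0\cup D_j$ to the complement of two round disks. Extend this restriction by repeated reflections in the two pairs of circles. The reflected copies fill the sphere except for one or two points, and we obtain a $KM$-quasiconformal map $\Psi_j$ of $\Sph$. Put $G=\phi_j^{-1}\circ\Psi_j$ on $D_j$ for each $j\ge1$, and $G=f^{-1}$ elsewhere.

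Let $\mathcal E$ consist, for all $j\ge1$, of the reflected copies in $D_j$ of the disks $D_l$, $l\ne0,j$. Then (a) and (c) hold by construction. In the normalization of Section~\ref{s:hole}, each such copy lies between two concentric circles or parallel lines in $\overline D_j$ at distance at most $1$ from each other. So its Euclidean diameter is at most $1$, while its distance to $\partial\Om'$ is at least $1$. This gives (b).

\smallskip
{\em Step 2: the Beltrami coefficient is almost extremal.} Take $\Om'=\D$. By \eqref{eq:refl},
$$K^*(f|\Om)\ge M/K^2=\frac{1+k}{1-k}-o(k).$$
For $|\nu|\le k$ we have
$$\frac{|1+\nu|^2}{1-|\nu|^2}\le\frac{1+k}{1-k}-\frac{2(k-\re\nu)}{1-k^2}\le\frac{1+k}{1-k}-k\,|1-\nu/k|^2.$$
So \eqref{eq:RS} provides holomorphic differentials $\psi$ with $\Vert\psi\Vert_1=1$, and positive numbers $\eps\to0$, such that
$$\int_\D u^2|\psi|\,dm_2\le\eps,\quad\text{where }u=\bigl|\mu/k-\overline\psi/|\psi|\bigr|.$$
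Let $R=\delta+1$. There is a point $z\in\D$ with
$$\int_{B(z,R+1)}|\psi|\,dm_2+\frac1\eps\int_{B(z,R)}u^2|\psi|\,dm_2\le C(R)\int_{B(z,R)}|\psi|\,dm_2,$$
as one sees by integrating both sides with respect to $dA(z)$. Move $z$ to $0$ by an automorphism of $\D$, and rescale $\psi$ so that the integral on the right is $1$. Then $\psi$ subconverges locally uniformly on $B(0,R+1)$ to a holomorphic function $\psi_\infty\not\equiv0$. It follows that
\begin{equation}\label{eq:align}
\mu/k\to v:=\overline{\psi_\infty}/|\psi_\infty|\quad\text{in }L^1(B(0,R)).
\end{equation}

\smallskip
{\em Step 3: finding a tiny disk.} Choose a region $V$ with $\overline V\sub B(0,R)$ and $\diam_\varrho V>\delta$ such that $\psi_\infty$ has no zeros on $\overline V$. For fixed $r>0$, consider the disks in $\mathcal E$ of Euclidean radius at least $r$. The part of $V$ that they leave uncovered has area bounded away from $0$ along the sequence. Otherwise, in the limit, finitely many closed round disks with disjoint interiors and hyperbolic diameter at most $\delta$ would cover $V$. But $V$ would contain an arc of one of their boundary circles, and there are uncovered points near every point of this arc that is not a point of tangency.

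Apply the weak-type maximal inequality to \eqref{eq:align}. Outside a set whose measure tends to $0$, both $|\mu/k-v|\chi_{B(0,R)}$ and its maximal function tend to $0$ uniformly. By (a), almost all remaining points of $V$ eventually lie in disks of $\mathcal E$. By the previous paragraph and a diagonal argument, we can choose such a point in a disk of $\mathcal E$ whose radius tends to $0$.

Pre-compose $G$ with a similarity that maps $\D$ to this disk. Since $v$ is continuous near $\overline V$, we can choose the rotation so that the new Beltrami coefficients $\widetilde\mu$ satisfy $\widetilde\mu/k\to1$ in $L^1_{\rm loc}(\C)$. We may assume that the convergence also holds almost everywhere.

\smallskip
{\em Step 4: a cross-ratio.} For $t\in\D$, let $z_1,\dots,z_4$ be the images of $1,i,-1,-i$ under a quasiconformal map of $\Sph$ with Beltrami coefficient $t\widetilde\mu/k$. Put
$$X(t)=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.$$
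These functions are holomorphic, omit $0$ and $1$, and satisfy $X(0)=2$. By continuous dependence on the Beltrami coefficient and Montel's theorem, they converge locally uniformly to the corresponding function $X_\infty$ for the maps $z\mapsto z+t\bar z$. So the functions $(X(t)-2)/t$ converge locally uniformly as well. For real $t$,
$$\im X_\infty(t)=\frac{4t(1-t^2)}{(1+t^2)^2}.$$
Hence $\liminf\im X(k)/k>0$, and $X(k)$ stays in a compact subset of $\C\setminus\{0,1\}$.

By (c), however, $X(k)$ is the cross-ratio of four points on the boundary of a $K^3$-quasidisk. A $K^3$-quasiconformal map moves a cross-ratio by at most $3\log K$ in the hyperbolic metric of $\C\setminus\{0,1\}$ \cite[Ch.~III]{Ah}. So $\im X(k)=O(K-1)=o(k)$. This is a contradiction.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sep}]
For finite families the statements are given by Proposition~\ref{prop:small}. An infinite family is countable. Let $f_n$ be the map obtained for its first $n$ members, normalized to fix $0,1,\infty$. These maps are $H$-quasiconformal with $H=1+C(K^4-1)$, so a subsequence converges uniformly to an $H$-quasiconformal map $f$. Each Jordan curve $f(\partial U_i)$ is a Hausdorff limit of circles, and hence a circle. Finally, $\bar\partial f_n\to\bar\partial f$ weakly in $L^2_{\rm loc}(\C)$ along the subsequence. So $\bar\partial f=0$ almost everywhere outside the regions $U_i$.
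\end{proof}

\section{Carpets that require large dilatation}\label{s:ex}

We will repeatedly use the following {\em cut-off argument}. Suppose that $g$ is $\eps$-close to the identity in $C^1$ on a fixed disk containing $\overline\D$, with $\eps$ small. Interpolate between the identity on $\D$ and $g$ near the boundary of the larger disk by a smooth cut-off function, and compose with $g^{-1}$. This gives a $(1+O(\eps))$-quasiconformal map of $\Sph$ that takes $g(\D)$ to $\D$ and is the identity outside the image of the larger disk. The same works with any bounded region in place of $\D$.

The first lemma is well known; compare \cite{Sm}.

\begin{lemma}\label{lem:half}
If $g\colon\Sph\to\Sph$ is $K^2$-quasiconformal and conformal outside $\overline\D$, then $g(\D)$ is a $K$-quasidisk.
\end{lemma}

\begin{proof}
For $z\in\D$ let $\nu(z)$ be the hyperbolic midpoint of $0$ and the Beltrami coefficient of $g$ at $z$. Let $W$ be a quasiconformal map that fixes $0$, commutes with reflection in $\partial\D$, and has coefficient $\nu$ in $\D$. Then $W\circ g^{-1}$ is $K$-quasiconformal and maps $g(\D)$ to $\D$.
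\end{proof}

Fix $K>1$ and define $k$ by $(1+k)/(1-k)=K^2$. The lemma applies to
\begin{equation}\label{eq:g}
g(\zeta)=\zeta+k\bar\zeta\quad(|\zeta|\le1),\qquad g(\zeta)=\zeta+k/\zeta\quad(|\zeta|\ge1).
\end{equation}
So every ellipse with axis ratio at most $K^2$ bounds a $K$-quasidisk.

\begin{lemma}\label{lem:pair}
For $K'>K$ there is $s$ such that any two $K$-quasidisks $U,V$ with $\Delta(U,V)\ge s$ form a $K'$-circularizable pair.
\end{lemma}

\begin{proof}
After a M\"obius transformation, $U\sub\{|z|<1/R\}$ and $V\sub\{|z|>R\}$, where $R\to\infty$ as $s\to\infty$. Let $\phi_U,\phi_V$ be $K$-quasiconformal maps that take $U,V$ to $\D$, with $\phi_U(\infty)=\phi_V(0)=\infty$. Let $F$ have the Beltrami coefficient of $\phi_U$ in $\D$ and that of $\phi_V$ outside $\D$.

The map $F\circ\phi_U^{-1}$ is conformal on $\phi_U(\D)$. By quasi-invariance of modulus, this set contains a disk about $0$ whose radius tends to $\infty$ with $R$. By Koebe's distortion theorem, $F\circ\phi_U^{-1}$ is then $C^1$-close to the identity on $\{|z|\le2\}$ after a M\"obius normalization. The cut-off argument makes $F(U)$ round by a map that is the identity outside $F(\D)$ and has dilatation close to $1$. We treat $V$ in the same way outside $F(\D)$.
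\end{proof}

Next we show that many tiny holes can force the uniformizing map to agree with a prescribed one. We use the rigidity theorem of Bonk, Kleiner, and Merenkov \cite[Thm.~1.1]{BKM}: a quasisymmetric map from a round carpet of measure zero onto a round carpet is the restriction of a M\"obius transformation.

\begin{lemma}\label{lem:fill}
Let $K'>K$ and $s>0$. Let $\mathcal V$ be a finite family of $K$-quasidisks with disjoint closures, any two of which are $K'$-circularizable. Let $\Psi\colon\Sph\to\Sph$ be a quasiconformal map that makes them round. Assume that outside their closures and a finite set, $\Psi$ is a $C^1$-diffeomorphism with dilatation at most $K^2$.

Then $\mathcal V$ can be enlarged to a pairwise $K'$-circularizable family whose complement $S$ is a carpet of measure zero, such that each new region has relative distance at least $s$ from all the others. Every quasiconformal map that makes all these regions round agrees on $S$ with $\Psi$, up to a M\"obius transformation.
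\end{lemma}

\begin{proof}
We add round disks in the target in stages. At each stage, choose a compact set that contains half the measure of the complement of the closed disks present so far. We take it disjoint from these disks, from $\infty$ and $\Psi(\infty)$, and from the images of the exceptional points. Cover it by squares of a fine grid, and at the center of each square place a disk whose radius is $\eps$ times the mesh. Here $\eps>0$ is small and the same at all stages. Each stage removes a fixed proportion of the remaining measure. So we obtain a round carpet of measure zero. Let $S$ be its preimage under $\Psi$.

If the grids are fine enough, each new disk has relative distance $\gtrsim1/\eps$ from all the others. Since $\Psi$ is quasisymmetric, the relative distances of the preimages are as large as we wish when $\eps$ is small. On each new disk, $\Psi^{-1}$ is after rescaling $C^1$-close to an affine map of dilatation at most $K^2$. By the cut-off argument, the new regions are $\frac12(K+K')$-quasidisks if the grids are fine enough. Lemma~\ref{lem:pair} now shows that the family is pairwise $K'$-circularizable. The last assertion follows from the rigidity theorem.
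\end{proof}

For a function $u$ on the boundary of a Jordan region $U$, let $\mathcal D_U(u)$ be the Dirichlet integral of its harmonic extension. If $F$ is $H$-quasiconformal on $\Sph$, then
\begin{equation}\label{eq:energy}
\mathcal D_U(u)\le H\,\mathcal D_{F(U)}(u\circ F^{-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\rm(i)}]
Let $U_0=g(\D)$ with $g$ as in \eqref{eq:g}. On $U_0$ the inverse of $g$ is the linear map
$$A(x+iy)=\frac x{1+k}+\frac{iy}{1-k}.$$
Let $R\colon A(\D)\to\D$ be conformal with $R(0)=0$. Extend $W=R\circ A\colon\D\to\D$ to $\Sph$ by reflection, and put $\Psi=W\circ g^{-1}$. Outside $\overline U_0\cup\{\infty\}$ this map is a smooth diffeomorphism with dilatation $K^2$. On $U_0$ it equals $R\circ A\circ A$. The map $A$ takes a multiple of the function $y$ to a multiple of $y$ and divides its Dirichlet integral by $K^2$. Hence
\begin{equation}\label{eq:K4}
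\mathcal D_{\D}(y\circ\Psi^{-1})=K^{-4}\,\mathcal D_{U_0}(y).
\end{equation}
Apply Lemma~\ref{lem:fill} with $\mathcal V=\{U_0\}$. For every $K'>K$ we get an $s$-relatively separated, pairwise $K'$-circularizable family whose complement is a carpet of measure zero. By \eqref{eq:energy} and \eqref{eq:K4}, it is not $H$-circularizable for any $H<K^4$. As $K$ can be any number in $(1,K')$, this is the assertion with $K'$ in place of $K$.
\end{proof}

For part (ii) we need a shape that lowers the Dirichlet integral more than an ellipse does.

\begin{lemma}\label{lem:shape}
There is a bounded $K_1$-quasidisk $V$ with analytic boundary and $K_1<K$ such that $V'=A(V)$ has the following property. If $G$ maps the exterior of $\D$ conformally onto that of $V'$ and fixes $\infty$, then $\mathcal D_\D(\im G)<m_2(V')$.
\end{lemma}

\begin{proof}
We first find a smooth function $w=w_1+iw_2$ on $\overline\D$ with $w=-\bar\zeta^3$ on $\partial\D$ and $\re(w_{\bar\zeta}-kw_\zeta)=0$. This equation says that the form $(1+k)w_2\,dx+(1-k)w_1\,dy$ is closed. The prescribed boundary values of the form have integral $0$ over $\partial\D$. So they are the boundary values of the differential of a smooth function on $\overline\D$, and this differential defines $w$.

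For small $\eps>0$ put $k_\eps=k(1-\eps/2)$ and
$$g_\eps(\zeta)=\zeta+k_\eps\bar\zeta+\eps w(\zeta)\quad(|\zeta|\le1),\qquad g_\eps(\zeta)=\zeta+\frac{k_\eps}\zeta-\frac\eps{\zeta^3}\quad(|\zeta|\ge1).$$
This is a quasiconformal map of $\Sph$. Its Beltrami coefficient in $\D$ has modulus $k_\eps+O(\eps^2)<k$. By Lemma~\ref{lem:half}, $V=g_\eps(\D)$ is a $K_1$-quasidisk with $K_1<K$.

The curve $\partial V'$ is given in polar coordinates by $r=1+\eps n(\theta)+O(\eps^2)$, where
$$n(\theta)=-\frac{(\cos3\theta+\frac k2\cos\theta)\cos\theta}{1+k}+\frac{(\sin3\theta+\frac k2\sin\theta)\sin\theta}{1-k}.$$
The coefficient of $\cos2\theta$ in $n$ is $c=k/(2(1-k^2))>0$. After a rotation of $\zeta$, write $G(\zeta)=r_0\zeta+\sum_{l\ge0}b_l\zeta^{-l}$ with $r_0>0$. By smooth dependence of the Riemann map on a smooth boundary, $G(\zeta)=\zeta+O(\eps)$ in $C^1(\partial\D)$. Therefore $\re(\bar\zeta G(\zeta))=1+\eps n+O(\eps^2)$ on $\partial\D$, and so $\re b_1=c\eps+O(\eps^2)$. The area formula now gives
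$$m_2(V')-\mathcal D_\D(\im G)=2\pi r_0\re b_1-2\pi\sum_{l\ge1}l|b_l|^2=2\pi c\eps+O(\eps^2),$$
which is positive for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\rm(ii)}]
We add $N$ copies of $V$ of size $\delta$ to the example in (i). Each copy will raise the required dilatation by an amount of order $\delta^2$, while the constants of the pairs rise by $O(\delta^2)$ regardless of $N$.

Let $v$ be the harmonic extension of $y\circ\Psi^{-1}$ from $\partial\D$ to the exterior of $\D$. Use the holomorphic coordinate $z=1/g^{-1}$ outside $U_0$, and the holomorphic coordinate $\omega(\zeta)=\overline{R^{-1}(1/\bar\zeta)}$ outside $\D$. In these coordinates $\Psi=A$, and $v$ is a non-zero multiple of $\im\omega$. Fix a closed disk $Z\sub\D\setminus\{0\}$. Given $N$, choose distinct points $z_1,\dots,z_N\in Z$, and let $V_l$ be the region given by $z_l+\delta V$ in the coordinate $z$. Below, $\delta$ is small depending on $N$, while the positive constants $c_0$ and $C_0$ depend on neither $N$ nor $\delta$.

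Let $\Gamma$ be a conformal map of the complement of $\overline\D\cup\bigcup_l\Psi(\overline V_l)$ onto a circle domain, extended quasiconformally to $\Sph$. In the coordinate $\omega$, consider the map $\zeta\mapsto\Gamma(Az_l+\delta G(\zeta))$. Normalize it by a M\"obius transformation so that it preserves $\partial\D$ and a point of $\Gamma(\D)$ goes to $\infty$. By reflection it extends to a univalent map into $\C\setminus\{0\}$ on annuli that exhaust $\C\setminus\{0\}$ as $\delta\to0$. These maps form a normal family, and every limit is a rotation.

Now take $v\circ\Gamma^{-1}$ on the circle domain and extend it harmonically to the disks $\Gamma(\Psi(V_l))$. On the circle domain its Dirichlet integral is that of $v$. By the convergence just shown and Lemma~\ref{lem:shape}, each disk saves at least a fixed multiple of $\delta^2$ compared with $v$ on $\Psi(V_l)$. Put $\Psi_1=\Gamma\circ\Psi$. By reflection in $\partial\Psi_1(U_0)$ and \eqref{eq:K4},
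\begin{equation}\label{eq:gain}
\mathcal D_{\Psi_1(U_0)}(y\circ\Psi_1^{-1})\le(1-c_0N\delta^2)K^{-4}\,\mathcal D_{U_0}(y).
\end{equation}

We turn to the pairs. Fix $K_2\in(K_1,K)$. By the cut-off argument each $V_l$ is a $K_2$-quasidisk for small $\delta$. So any two of them are $K$-circularizable by Lemma~\ref{lem:pair}.

For the pair $U_0,V_l$, let $\phi_0$ be the $K$-quasiconformal map from the proof of Lemma~\ref{lem:half} with $\phi_0(U_0)=\D$. It fixes $\infty$ and is smooth in $\C\setminus\overline U_0$. Let $B_l$ be the disk of radius $\rho\delta$ about a point of $V_l$. On $B_l$ replace the Beltrami coefficient of $\phi_0$ by that of a $K_2$-quasiconformal map that makes $V_l$ round. If $\rho$ is large, independently of $N$ and $\delta$, the proof of Lemma~\ref{lem:pair} lets us correct the resulting map inside the image of $B_l$ by a $(K/K_2)$-quasiconformal map. We obtain a $K$-quasiconformal map $F$ such that $F(V_l)$ is round and $F\circ\phi_0^{-1}$ is conformal outside $\phi_0(\overline B_l)$.

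This set has diameter $O(\delta)$ and stays at a definite distance from $\overline\D$. Normalize $F\circ\phi_0^{-1}$ to be $\zeta+O(1/\zeta)$ at $\infty$. By the area theorem it is $O(\delta^2)$-close to the identity in $C^1$ on a fixed neighborhood of $\overline\D$. One more cut-off shows that the pair $U_0,V_l$ is $(1+C_0\delta^2)K$-circularizable.

Apply Lemma~\ref{lem:fill} to $\{U_0,V_1,\dots,V_N\}$ and $\Psi_1$, with $K'=(1+2C_0\delta^2)K$. By \eqref{eq:energy} and \eqref{eq:gain},
$$\Phi(K')\ge(1+c_0N\delta^2)K^4.$$
If $N>8C_0/c_0$, the right side exceeds $(K')^4$ for all small $\delta$. Since $K'\to K$ as $\delta\to0$ and $K>1$ was arbitrary, the proof is complete.
\end{proof}

\end{document}
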